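\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\def\A{\mathcal{A}_W}
\def\V{\mathcal{V}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}

\title{A short proof that spherical latin trades\\ embed in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Cavenagh and Wanless, and independently Dr\'apal, H\"am\"al\"ainen and
Kala, proved that every spherical latin trade can be embedded in a
finite abelian group. We give a self-contained proof that takes about a
page. In any connected bitrade, a maximum principle shows that the
difference of two rows, two columns or two symbols is a rational
combination of triples with some coefficient that is not an integer.
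In the spherical case a dimension count shows that the combination is
unique, and its coefficients, read modulo $1$, give the embedding. The
group that results is the canonical group of the trade. The proof uses
no determinants, permanents, dissections or plane topology.
\end{abstract}

\section{Introduction}\label{s:intro}

This note connects the embedding problem for latin trades with a simple
fact about electrical networks: a unit current that is forced to divide
cannot be integral.

A latin trade is a part of a latin square that can be exchanged for
different entries to give another latin square. Trades were studied by
Dr\'apal and Kepka \cite{DK1,DK2,DK3} in their work on how closely a
latin square can resemble the table of a group. A trade and its mate
determine, under mild conditions, a triangulated surface. Cavenagh and
Dr\'apal asked whether the trade must occur in the table of an abelian
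group when that surface is a sphere. The answer, found independently in
\cite{CW} and \cite{DHK}, is yes.

\begin{theorem}\label{t:main}
If $W$ is a spherical latin trade, then $W$ embeds in a finite abelian
group.
\end{theorem}

Cavenagh and Wanless \cite{CW} prove this by studying a presentation
matrix. They use Euler's formula and the Frobenius--K\"onig Theorem to
find positive diagonals. A second planarity argument and a theorem on
digraphs without even cycles then show that the permanent and
determinant agree up to sign, after which Cramer's rule applies.
Dr\'apal, H\"am\"al\"ainen and Kala \cite{DHK} interpret the rational
solutions of a linear system as configurations of triangles, and need a
further topological argument for degenerate configurations.

The proof in \S\ref{s:main} consists of two short lemmas and a dimension
count, and quotes nothing beyond the rank--nullity theorem. The sphere
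enters only through the number of rows, columns and symbols. We also
recover the more precise result of \cite{CW} that $W$ embeds in its
canonical group (Corollary~\ref{c:canon}).

Several of the ideas have earlier sources. Solving linear equations
over $\Q$ and then passing to a finite group is the strategy of
\cite{DHK}, where the nonsingularity of the system is traced to
Dr\'apal and Kepka. Our operator $L$ is the Laplacian of a digraph
introduced by Tutte \cite{Tutte}. Blackburn and McCourt \cite{BM} used
planarity to identify the sandpile group of this digraph with the
canonical group; see also \cite{KLT}. For spherical bitrades,
Lemma~\ref{l:cut} amounts to McCourt's result \cite{McC} that the
digraph has no $2$-edge-cut. Lemma~\ref{l:frac} adapts to this digraph
the argument that the Abel--Jacobi map of a $2$-edge-connected graph is
injective, for which see Bacher, de la Harpe and Nagnibeda \cite{BHN}
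and especially Baker and Norine \cite[\S4]{BN}. The contribution here is
to apply that argument to trades, and to notice that applying it to
rows, columns and symbols together settles the theorem by counting
dimensions. In particular, there is no need to identify any group with
a sandpile group.

\section{Definitions}\label{s:def}

Let $R$, $C$ and $S$ be disjoint finite sets of {\em rows}, {\em columns}
and {\em symbols}, and put $\V=R\cup C\cup S$. Two elements of $\V$ have
the same {\em type} if they lie in the same one of these sets. A
{\em partial latin square} (PLS) is a subset of $R\times C\times S$ in
which distinct triples agree in at most one coordinate. We always
discard elements of $\V$ that occur in no triple.

\begin{definition}\label{d:bitrade}
A latin bitrade is a pair $(W,B)$ of disjoint non-empty PLS that have
the same projection onto each of $R\times C$, $R\times S$ and
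$C\times S$.
\end{definition}

We then call $W$ a {\em latin trade} and $B$ a {\em mate} of $W$. The
bitrade is {\em connected} if there are no partitions $W=W_1\cup W_2$
and $B=B_1\cup B_2$ for which both $(W_1,B_1)$ and $(W_2,B_2)$ are
bitrades. Permuting the three coordinates takes connected bitrades to
connected bitrades.

Regard the triples of $W$ and $B$ as white and black triangles with
vertices in $\V$, glued along their common edges. The bitrade is
{\em separated} if the triangles at each vertex form a single cycle. A
connected, separated bitrade triangulates an orientable surface with
$|\V|$ vertices, $3|W|$ edges and $2|W|$ faces. It is {\em spherical} if
this surface has genus $0$, that is, if
\begin{equation}\label{e:euler}
|\V|=|W|+2.
\end{equation}
A trade is {\em spherical} if it has a mate with which it forms a
spherical bitrade. Connectedness and (\ref{e:euler}) are the only
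properties of spherical bitrades that we use.

\section{Embeddings}\label{s:embed}

A PLS $W$ {\em embeds} in an abelian group $G$ if there are injections
$I_1,I_2,I_3$ from $R,C,S$ respectively into $G$ such that
$I_1(r)+I_2(c)=I_3(s)$ for all $(r,c,s)\in W$. Changing the sign of
$I_3$, we see that it is equivalent to have a map $f:\V\to G$ such that
\begin{itemize}
\item[(E1)] $f(r)+f(c)+f(s)=0$ for all $(r,c,s)\in W$, and
\item[(E2)] $f(u)\ne f(v)$ whenever $u$ and $v$ are distinct and have
the same type.
\end{itemize}

For a finite set $X$, let $\Q^X$ be the rational vector space with basis
$X$, and let $\Z^X$ be the subgroup generated by $X$. We treat a vector
either as a formal sum or as a function on $X$, as convenient. Define a
linear map
\[
\partial:\Q^W\to\Q^\V,\qquad \partial w=r+c+s
\quad\text{for }w=(r,c,s)\in W.
\]
If $\partial x=u-v$ for some $x\in\Z^W$, then (E1) forces $f(u)=f(v)$.
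Integral solutions of this equation therefore obstruct embeddings. They
can occur on the torus.

\begin{example}\label{eg:torus}
The following bitrade of genus $1$ is taken from {\rm\cite{CW}}. Rows
and columns are numbered from $0$, and the entry $k$ stands for the
symbol $s_k$.
\[
W=\begin{array}{|cccc|}
\hline
0&1&2&3\\
1&2&3&0\\
2&0&1&\cdot\\
\hline
\end{array}
\qquad
B=\begin{array}{|cccc|}
\hline
1&2&3&0\\
2&0&1&3\\
0&1&2&\cdot\\
\hline
\end{array}
\]
Writing $w_{ij}$ for the triple of $W$ in cell $(i,j)$, we have
\begin{align*}
\partial(w_{01}-w_{02}-w_{11}+w_{12})&=s_1-2s_2+s_3,\\
\partial(w_{10}-w_{11}-w_{20}+w_{21})&=s_1-2s_2+s_0.
\end{align*}
Hence $s_3-s_0\in\partial\Z^W$, and $W$ embeds in no abelian group.
\end{example}

\section{The main results}\label{s:main}

Throughout this section $(W,B)$ is a connected latin bitrade. For
$w\in W$ write $w=(r_w,c_w,s_w)$, and let $r'_w$ be the row for which
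$(r'_w,c_w,s_w)\in B$. As $w$ runs through $W$, the latter triple runs
once through $B$. For $h\in\Q^R$ define $Dh\in\Q^W$ by
\[
Dh(w)=h(r_w)-h(r'_w).
\]
Each row meets the same columns and the same symbols in $W$ as it does
in $B$. So the sum of $h(r)(c+s)$ over $(r,c,s)\in W$ equals the
corresponding sum over $B$, which says that
\begin{equation}\label{e:balance}
\sum_{w\in W}Dh(w)\,(c_w+s_w)=0.
\end{equation}

\begin{lemma}\label{l:cut}
If $U$ is a non-empty proper subset of $R$, then at least two triples
$w\in W$ have $r_w\in U$ and $r'_w\notin U$.
\end{lemma}

\begin{proof}
Let $X$ be the set of these triples, and let $Y$ be the set of $w\in W$
with $r_w\notin U$ and $r'_w\in U$. Taking $h$ to be the indicator
function of $U$ in (\ref{e:balance}) gives
\[
\sum_{w\in X}(c_w+s_w)=\sum_{w\in Y}(c_w+s_w),
\]
and in particular $|X|=|Y|$. If $|X|=1$, then two distinct triples of
$W$ share both a column and a symbol, which is impossible in a PLS. If
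$|X|=0$, then $r_w\in U$ precisely when $r'_w\in U$. In that case the
triples of $W$ and $B$ with rows in $U$ form a bitrade, as do those with
rows outside $U$, contrary to connectedness.
\end{proof}

\begin{lemma}\label{l:frac}
If $u,v\in\V$ are distinct and have the same type, then the equation
$\partial x=u-v$ has a solution in $\Q^W\setminus\Z^W$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $u$ and $v$ are rows. For $h\in\Q^R$ put
$Lh=\partial(Dh)$. By (\ref{e:balance}),
\[
Lh=\sum_{w\in W}Dh(w)\,r_w
\qquad\text{and}\qquad
\sum_{w\in W}Dh(w)=0.
\]
Thus $L$ is a linear map from $\Q^R$ to the hyperplane $H\subset\Q^R$ of
vectors whose coefficients add to zero.

Suppose that $h$ is not constant, and let $U$ be the set of rows at
which $h$ is largest. Then
\begin{equation}\label{e:max}
\sum_{r\in U}Lh(r)=\sum_{w\,:\,r_w\in U}Dh(w).
\end{equation}
Every term on the right is non-negative, and by Lemma~\ref{l:cut} at
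least two of them are positive. In particular $Lh\ne0$. So the kernel of
$L$ consists of the constant functions, and $L$ maps onto $H$ by the
rank--nullity theorem.

Now choose $h$ with $Lh=u-v$. This $h$ is not constant, and the left
side of (\ref{e:max}) is at most $1$. Hence each positive term on the
right lies strictly between $0$ and $1$, and $x=Dh$ is the required
solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $(W,B)$ is spherical, and fix $w_0=(r_0,c_0,s_0)\in W$. For
$v\in\V$, let $\hat v$ be whichever of $r_0,c_0,s_0$ has the same type
as $v$. The image of $\partial$ contains $r_0+c_0+s_0$ and, by
Lemma~\ref{l:frac}, the $|\V|-3$ vectors $v-\hat v$ with $v\ne\hat v$.
These vectors are linearly independent, and by (\ref{e:euler}) there are
$|\V|-2=|W|$ of them. Therefore $\partial$ is injective.

For each $v\in\V$, let $x_v\in\Q^W$ be the unique vector with
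$\partial x_v=v-\hat v$, and define
\[
f(v)=x_v+\Z^W\in\Q^W/\Z^W.
\]
If $w=(r,c,s)\in W$, then $\partial(x_r+x_c+x_s)=\partial(w-w_0)$. So
$x_r+x_c+x_s=w-w_0\in\Z^W$, which gives (E1). If $u$ and $v$ are
distinct and have the same type, then $x_u-x_v$ is the only solution of
$\partial x=u-v$. By Lemma~\ref{l:frac} it is not in $\Z^W$, which gives
(E2). Finally, let $m$ be a common denominator for the coefficients of
all the $x_v$. Then $f$ takes its values in the finite group
$(\frac1m\Z^W)/\Z^W\cong(\Z_m)^{|W|}$.
\end{proof}

This completes the proof of the theorem. It remains only to compare our
embedding with the one in \cite{CW}. Let $\A=\Z^\V/\partial\Z^W$, the
abelian group generated by $\V$ subject to $r+c+s=0$ for all
$(r,c,s)\in W$. The {\em canonical group} $\A^*$ is obtained from $\A$
by imposing the further relations $r_0=c_0=s_0=0$.

\begin{corollary}\label{c:canon}
Let $W$ be spherical, and let $G$ be the group generated by $f(\V)$.
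There is an isomorphism $G\to\A^*$ that sends each $f(v)$ to the
generator $v$. Hence $\A^*$ is finite and $W$ embeds in it. Moreover,
$\A\cong\A^*\oplus\Z\oplus\Z$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the subgroup of $\Z^\V$ generated by $r_0+c_0+s_0$ and
the vectors $v-\hat v$. Then $\Z^\V=\Lambda\oplus\Z r_0\oplus\Z c_0$ and
$\partial\Z^W\subseteq\Lambda$, so
\[
\A\cong(\Lambda/\partial\Z^W)\oplus\Z r_0\oplus\Z c_0.
\]
Since $s_0=-r_0-c_0$ in $\A$, passing to $\A^*$ removes exactly the last
two summands. The injection $\partial$ maps the group generated by
$\Z^W$ and the $x_v$ onto $\Lambda$. It therefore induces an isomorphism
$G\to\Lambda/\partial\Z^W\cong\A^*$. This sends $f(v)$ to $v-\hat v$,
which equals $v$ in $\A^*$.
\end{proof}

The vectors $x_v$ solve linear systems with a $(0,1)$ coefficient
matrix, so Gaussian elimination finds the embedding in time polynomial
in $|W|$.

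\begin{example}\label{eg:z3}
Let $W=\{(r_i,c_j,s_{i+j}):i\in\{0,1\},\ j\in\Z_3\}$, and form its mate
by exchanging the two rows. Displaying vectors in $\Q^W$ as $2\times3$
arrays, we find that
\[
x_{r_1}=\frac13\begin{pmatrix}-1&-1&-1\\1&1&1\end{pmatrix},\quad
x_{c_1}=\frac13\begin{pmatrix}-1&2&-1\\-2&1&1\end{pmatrix},\quad
x_{c_2}=\frac13\begin{pmatrix}-2&1&1\\-1&-1&2\end{pmatrix}.
\]
So $g=f(r_1)$ has order $3$, and $f(r_i)=ig$ and $f(c_j)=jg$. By
{\rm(E1)}, $f(s_k)=-kg$. This is the natural embedding of $W$ in $\Z_3$.
\end{example}

\section{Closing remarks}

Lemmas \ref{l:cut} and \ref{l:frac} hold for every connected bitrade,
whatever its genus. The spherical hypothesis is used only to make
$\partial$ injective, so that a single non-integral solution of
$\partial x=u-v$ rules out an integral one. In genus $g$ we have
$|W|=|\V|-2+2g$. The same count shows that $\partial$ has rank at least
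$|\V|-2$, and equality holds because every vector in its image has the
same coefficient sum on $R$, $C$ and $S$. The kernel of $\partial$ thus
has dimension $2g$. For $g\ge1$ integral and non-integral solutions can
coexist, as they do in Example~\ref{eg:torus}. Indeed, it is shown in
\cite{CW} that every positive genus has trades that embed in no group
and trades that embed in a cyclic group. This suggests a question.

\begin{itemize}
\item[Q1] Is there a natural condition on a triangulation of positive
genus which ensures that $\partial x=u-v$ has no integral solution for
distinct $u$ and $v$ of the same type?
\end{itemize}

\end{document}
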